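\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{wolff}{Wolff's lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title[Parabolic unique continuation by averaging affine weights]
{A short proof of the Koch--Tataru parabolic unique continuation theorem by
averaging affine weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the strong unique continuation theorems of Koch and
Tataru for parabolic equations whose coefficients are Lipschitz in space and
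$C^{1/3}$ in time, with scale invariant potentials. The Carleman estimate is
obtained by averaging an estimate for the heat equation over the tangent planes
of a convex function. The proof covers all dimensions and endpoint exponents,
and it weakens the summability condition on the gradient potentials.
\end{abstract}

\maketitle

\section{Introduction}

For $t>0$ and $x\in\R^n$, $n\ge1$, consider the equation
\begin{equation}\label{eq}
\begin{gathered}
Pu=Vu+W_1\cdot\nabla u+\dv(W_2u),\\
P=\partial_t+\partial_kg^{kl}\partial_l+\frac{x_k}{t}d^{kl}\partial_l
+\partial_ld^{kl}\frac{x_k}{t}+\frac{x_k}{t}e^{kl}\frac{x_l}{t}.
\end{gathered}
\end{equation}
The coefficients of $P$ are real and $g$ is symmetric. Put $W=|W_1|+|W_2|$.
A \emph{solution} is a weak solution that lies locally in
$L^\infty_tL^2_x\cap L^2_tH^1_x$; this includes $H^1$ solutions.

Fix exponents with $2/p+n/q=n/2$, where $p=2$ if $n\ge3$, $p\in(2,4]$ is
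arbitrary if $n=2$, and $p=4$ if $n=1$. Write $L^pL^q=L^p_tL^q_x$ and
\[
\VV=L^1L^\infty+L^{p/(p-2)}L^{q/(q-2)}.
\]
The second summand is $L^\infty L^{n/2}$ if $n\ge3$ and $L^2L^1$ if $n=1$. If
$n=2$ it is any $L^rL^{r'}$ with $2\le r<\infty$. The range $1\le r<2$ is then
covered too, since there $L^rL^{r'}\subset L^1L^\infty+L^2L^2$.

For integers $i\ge1$, $j\ge0$ and real $\mu\ge1$ let
\begin{gather*}
A_{ij}=\{e^{-4i-4}\le t\le e^{-4i},\ e^j\le1+2|x|t^{-1/2}\le e^{j+1}\},\\
A_i=[e^{-4i-4},e^{-4i}]\times B_1,\qquad \Pi_\mu=\{|x|^2\le\mu t\le1\}.
\end{gather*}
Put $\mathbf c=(g^{kl}-\delta^{kl},d^{kl},e^{kl})$. Let $\alpha_{ij}$ be the
least number such that, for points of $A_{ij}$,
\begin{gather*}
|\mathbf c|\le\alpha_{ij},\qquad
|\mathbf c(t,x)-\mathbf c(t,x')|\le\alpha_{ij}e^{2i-j}|x-x'|,\\
|\mathbf c(t,x)-\mathbf c(t',x)|\le\alpha_{ij}
\bigl(e^{4i}|t-t'|+e^{\frac23(2i-j)}|t-t'|^{1/3}\bigr).
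\end{gather*}
The hypotheses are
\begin{gather}
\sup_{m\ge1}\ \sum_{i\ge m}\ \sum_{j\le2m+1}\alpha_{ij}\le\delta,\tag{G}\label{G}\\
\sup_{j\le2i+1}\|V\|_{\VV(A_{ij})}\le\delta,\qquad
\sup_i\|V\|_{\VV(A_i\cap\{|x|\le i\sqrt t\})}\le\delta,\tag{V}\label{V}\\
\sup_\mu\ \sum_i\|W\|_{L^{n+2}(A_i\cap\Pi_\mu)}^{\frac{n+2}{n+1}}\le\delta.
\tag{W}\label{W}
\end{gather}

\begin{theorem}\label{T1}
There is $\delta=\delta(n,p)>0$ with the following property. Assume \eqref{G},
\eqref{V} and \eqref{W}. Let $u\in L^2((0,t_0)\times B_{1/2})$ solve \eqref{eq},
and suppose that $\int_0^{r^2}\!\int_{B_r}|u|^2\,dx\,dt=O(r^N)$ as $r\to0$, for
every $N$. Then for all small $t>0$
\begin{equation}\label{decay}
\|u(t)\|_{L^2(B_{1/8})}\le Ce^{-c/t}\|u\|_{L^2},
\end{equation}
where $C,c>0$ depend only on $n,p$. In particular the trace $u(0,\cdot)$ exists
and vanishes on $B_{1/8}$.
\end{theorem}

The hypotheses are preserved when $u$ is replaced by $u(e^{-4m}t,e^{-2m}x)$,
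$m\in\mathbb N$. So solutions defined in smaller neighbourhoods are covered too.

\begin{theorem}\label{T2}
Let $P=\partial_t+\partial_kg^{kl}\partial_l$, where $g$ is Lipschitz in $x$ and
$C^{1/3}$ in $t$, and $g(0,0)$ is positive definite. Assume that $\|V\|_\VV$ is
small in terms of $n$, $p$ and $g(0,0)$, and that
$\sum_i\|W\|_{L^{n+2}(A_i)}^{(n+2)/(n+1)}<\infty$. Let
$u\in L^\infty L^2\cap L^2H^1$ solve \eqref{eq} in $(0,t_0)\times B_{r_0}$. If
$\int_{B_r}|u(0,x)|^2dx=O(r^N)$ for every $N$, then $u(0,\cdot)=0$ near $x=0$.
\end{theorem}

\subsection*{Previous results}
For the heat operator, strong unique continuation with bounded time dependent
potentials is due to Poon \cite{Po} and Chen \cite{Ch}. Unbounded potentials
were treated by Escauriaza \cite{Es} and Escauriaza--Vega \cite{EV}, and
potentials in weak Lebesgue spaces by Jeong--Lee--Ryu \cite{JLR}.
Escauriaza--Fern\'andez \cite{EF} treated coefficients that are Lipschitz in $x$
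and $C^{1/2}$ in $t$.

With the exponent $1$ in place of $\frac{n+2}{n+1}$, Theorems \ref{T1} and
\ref{T2} are the main results of Koch and Tataru \cite[Theorems 1 and 2]{KT}.
The index sets in \eqref{G} are the maximal ones among their sets
$\mathcal A(\tau)$. I know of no proof other than theirs. It starts from an
$L^2$ Carleman estimate, proved by a commutator computation for regularized
coefficients and a weight built from a slowly varying double sequence.
Pseudodifferential calculus transfers this estimate to spaces with half an
angular derivative. Resolvent bounds in those spaces and a parametrix
construction then give $L^p$ estimates.

\subsection*{What is new}
Two elementary arguments replace all of these steps.

\emph{Averaging affine weights} (Sections \ref{s:box} and \ref{s:avg}). In
self-similar variables we conjugate the operator only by exponentials of affine
functions, on boxes so small that the coefficients can be frozen. We square the
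resulting estimates and integrate them over the tangent planes of a convex
function. Its convexity is used only in a pointwise inequality, Lemma
\ref{L:weight}, which needs no upper bound for the Hessian. This is why radial
and angular directions need not be distinguished.

\emph{One slab at a time} (Section \ref{s:glue}). We work on a slab of bounded
length in $\log t$ and accept an exponential loss there. The convex function can
then be a sum of a function of time and a function of space. A maximum argument
absorbs the losses into the corners of a piecewise linear weight.

The weaker condition \eqref{W} comes at no extra cost. The auxiliary inequality
\cite[Theorem 3]{KT} is neither used nor reproved; Proposition \ref{P:global}
takes its place.

We use no result of \cite{KT}. Besides textbook facts we quote only the
Strichartz estimates of Keel--Tao \cite{KeT} and Wolff's lemma on measures
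\cite{Wo}, both of which \cite{KT} also quotes. Several ideas are inherited. The
reduction to the Hermite operator comes from \cite{Es,EV}. The use of radial
convexity, the size of the boxes, and the time shift in the proof of Theorem
\ref{T2} come from \cite{KT}. Tilting the weight to handle $W$ is Wolff's idea.
Local linear approximation of a convex weight was used for constant coefficients
in \cite{CP}.

\section{Notation and the slab estimate}\label{s:not}

Implicit constants depend only on $n$ and $p$. They never depend on the large
parameters $\tau$, $K$ and $L$ introduced below. Put
\begin{equation}\label{change}
t=e^{-4s},\qquad x=2\sqrt t\,y,\qquad v=(4t)^{n/4}e^{-|y|^2/2}u,
\end{equation}
so that $\|v(s)\|_{L^2_y}=\|e^{-|x|^2/8t}u(t)\|_{L^2_x}$. Let
\[
Zv=(\nabla v,yv),\qquad Z^*(F_1,F_2)=-\dv F_1+y\cdot F_2,\qquad
H=Z^*Z=-\Delta+|y|^2 .
\]
Under \eqref{change}, the operators $-4t(\partial_t+\Delta_x)$,
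$2\sqrt t\,\nabla_x$ and $2x/\sqrt t$ become $\partial_s+H$, $\nabla+y$ and $4y$.
Hence \eqref{eq} becomes $\LL v=0$, where
\[
\LL v=\LL_0v+W_1\cdot Zv+Z^*(W_2v),\qquad \LL_0=\partial_s+Z^*(\Id+a)Z+V .
\]
Here $a$ is a real $2n\times2n$ matrix, a fixed linear function of $\mathbf c$,
with upper left block $g-\Id$. The new $V$ is $4t$ times the old one. The new
$W_j$ take values in $\mathbb C^{2n}$ and have size $\approx\sqrt t$ times the
old ones. The norms $\|V\|_\VV$ and $\|W\|_{n+2}$ change only by constant factors.

\subsection*{Norms}
From now on norms refer to $ds\,dy$, and the norm of $f$ on a set $E$ means the
norm of $1_Ef$. For a large parameter $\tau$ put
\[
D=\tau^{-1/2}Z,\qquad [w]=|w|+|Dw| .
\]
Let $X=L^\infty L^2\cap L^2L^2\cap L^pL^q$ and
$X'=L^1L^2+L^2L^2+L^{p'}L^{q'}$, and define
\begin{gather*}
\|F\|_{Y'}=\|F\|_{X'}+\tau^{-1/2}\|F\|_2,\qquad
\|G\|_Y=\sup\Bigl\{\int|F||G|:\|F\|_{Y'}\le1\Bigr\},\\
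\|w\|_+=\|w\|_X+\|[w]\|_Y,\qquad
\|R\|_-=\inf\{\|f\|_{X'}+\|F\|_{Y'}:R=f+D^*F\}.
\end{gather*}
Thus $\|G\|_Y\le\min(\|G\|_X,\sqrt\tau\|G\|_2)$. For a time interval $I$ with
$1/\tau\le|I|\le\infty$,
\begin{equation}\label{short}
\|1_IF\|_{Y'}\lesssim\min(1,|I|)^{1/2}\|F\|_2,\qquad
\|1_IG\|_2\lesssim\min(1,|I|)^{1/2}\|G\|_Y .
\end{equation}
Let $p_0=2(n+2)/n$. The inequalities of H\"older and Gagliardo--Nirenberg give
\begin{equation}\label{holder}
\begin{gathered}
\|w\|_{p_0}\lesssim\|w\|_X\lesssim\|w\|_{L^\infty L^2}+\|Zw\|_2,\qquad
\|Vw\|_{X'}\lesssim\|V\|_\VV\|w\|_X,\\
\|Ww\|_2\le\|W\|_{n+2}\|w\|_{p_0},\qquad
\|WG\|_{X'}\lesssim\|WG\|_{p_0'}\le\|W\|_{n+2}\|G\|_2 .
\end{gathered}
\end{equation}
Let $m_\zeta(s,y)\ge0$ be a family of functions with
$\int m_\zeta^2\,d\nu(\zeta)\le1$, with equality wherever $G\ne0$. All exponents
in $X'$ are at most $2$. So Minkowski's inequality and duality give
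\begin{equation}\label{mink}
\int\|m_\zeta F\|_{X'}^2\,d\nu\lesssim\|F\|_{X'}^2,\qquad
\|G\|_X^2\lesssim\int\|m_\zeta G\|_X^2\,d\nu,
\end{equation}
and the same holds with $Y',Y$ in place of $X',X$.

Call $v$ \emph{admissible} if $v\in L^\infty L^2$, $Zv\in L^2$, and $v$ has
compact support in $s$. If also $\partial_sv\in X'+Z^*L^2$, then mollification
in $s$ shows that $v\in C(\R;L^2)$ and justifies the usual energy identity. We
use this without comment.

\subsection*{The slab estimate}
Let $J\subset[-L,L]$ be an interval and let $0<\e\le1$. Put
\[
\Omega=J\times\{|y|\le3\sqrt\tau\},\qquad
\Gamma_j=J\times\{e^{j-1}\le1+|y|\le e^{j+2}\}\quad(j\ge0),\qquad
k=\max(1,\tau\e).
\]
In Sections \ref{s:box}--\ref{s:slab} we assume the following.
\begin{enumerate}
\item[(S1)] There are $\e_j\ge0$ with $\sum_j\e_j\le\e$ such that on
$\Omega\cap\Gamma_j$ we have $|a|\le\e_j$ and
\[
|a(s,y)-a(s',y')|\le\e_j\bigl(e^{-j}|y-y'|+|s-s'|+e^{-2j/3}|s-s'|^{1/3}\bigr).
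\]
\item[(S2)] $\|V\|_\VV\le\delta_0$ on each $\Gamma_j$ and on
$J\times\{|y|\le3\sqrt\tau/k\}$.
\item[(S3)] $\int_\Omega W^{n+2}\le\e^{n+1}$.
\item[(S4)] $\|a\|_\infty+\|W\|_{n+2}\le\delta_0$ on $J\times\R^n$.
\end{enumerate}

\begin{proposition}\label{P:slab}
There are $\delta_0,C_0>0$ independent of $L$, and $c_L,C_L>0$ depending on $L$,
with the following property. Assume \textup{(S1)--(S4)} and $k\le c_L\tau$. Let
$\lambda\in[4\tau,5\tau]\cap(\Z+\frac12)$. Then every admissible $v$ supported
in $J\times\R^n$ satisfies
\begin{equation}\label{slab}
\|e^{\lambda s}v\|_X\le C_0e^{C_L\tau\e}\|e^{\lambda s}\LL v\|_- .
\end{equation}
\end{proposition}

\section{Two estimates for the Hermite operator}\label{s:flat}

In this section $A=H-\lambda$ with $\lambda\in[2\tau,7\tau]\cap(\Z+\frac12)$.
The spectrum of $A$ lies in $\Z+\frac12$. Mehler's formula gives
$\|e^{itA}\|_{1\to\infty}\lesssim|t|^{-n/2}$ for $|t|\le1$. So by \cite{KeT},
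the solution of $(\partial_t-iA)U=F$ with initial value $U_0$ satisfies, on an
interval of length $2\pi$,
\begin{equation}\label{str}
\|U\|_{L^\infty L^2\cap L^pL^q}\lesssim\|U_0\|_2+\|F\|_{L^{p'}L^{q'}}.
\end{equation}

\begin{lemma}\label{L:flat}
If $\|R\|_-<\infty$, then $(\partial_s+A)w=R$ has a unique solution $w=SR$ in
$L^2$, and $\|SR\|_+\lesssim\|R\|_-$. Moreover $\|ASf\|_2\le\|f\|_2$.
\end{lemma}

Step 1 below is essentially the estimate of \cite{Es,EV}, proved here for
completeness. For the use of \eqref{str} in it, compare \cite{KT,JLR}.

\begin{proof}
Uniqueness follows by expanding in Hermite functions. By density we may assume
that the data are Schwartz functions. Then $S$ is the Fourier multiplier
$(A+i\sigma)^{-1}$ in $s$, which gives the last assertion.

\emph{Step 1: $S$ maps $X'$ to $X$.} The convolution kernel of $S$ is
\[
\mathcal S(s)=\operatorname{sgn}(s)\,e^{-sA}1_{sA>0}
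=\frac1{4\pi}\int_{-\pi}^{\pi}\frac{e^{itA}}{\sinh((s+it)/2)}\,dt,
\]
as one sees by expanding $1/\sinh$ in a geometric series. Hence
$\|\mathcal S(s)\|_{2\to2}\le e^{-|s|/2}$ and
\[
\|\mathcal S(s)\varphi\|_q\lesssim
e^{-|s|/4}\int_{-\pi}^\pi\frac{\|e^{itA}\varphi\|_q}{|s|+|t|}\,dt .
\]
By \eqref{str} and Hilbert's inequality in $L^p$, we get
$\|\mathcal S(\cdot)\varphi\|_X\lesssim\|\varphi\|_2$, so $S:L^1L^2\to X$. By
\eqref{str} and H\"older's inequality,
$\|\mathcal S(s)\|_{2\to q}\lesssim|s|^{-1/p}e^{-|s|/4}$, so $S:L^2L^2\to X$ by
Young's inequality. The adjoint of $S$ has the time reversed kernel. It
therefore remains to prove that $S:L^{p'}L^{q'}\to L^pL^q$.

Since $\mathcal S(s)=\pm\mathcal S(s/2)^2$, we have
$\|\mathcal S(s)\|_{q'\to q}\lesssim|s|^{-2/p}$. If $p>2$, the
Hardy--Littlewood--Sobolev inequality finishes the step.

Let $p=2$. Suppose that $\operatorname{Im}z\ge0$,
$\operatorname{dist}(z,\Z+\frac12)\ge\frac14$ and $(A+z)\varphi=f$. The function
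$U=e^{-izt}\varphi$ solves $(\partial_t-iA)U=-ie^{-izt}f$ on $[-2\pi,0]$. Put
$N=\|e^{-izt}\|_{L^2(-2\pi,0)}$. Since $e^{2\pi iA}=-1$, the Duhamel term at
$t=0$ is $(1+e^{2\pi iz})\varphi$. So \eqref{str} gives first
$\|\varphi\|_2\lesssim N\|f\|_{q'}$, and then
$N\|\varphi\|_q\lesssim N\|f\|_{q'}$. By complex conjugation,
$\|(A+z)^{-1}\|_{q'\to q}\lesssim1$ whenever
$\operatorname{dist}(z,\Z+\frac12)\ge\frac14$. Cauchy's estimates now give
\[
\|\partial_\sigma^l(A+i\sigma)^{-1}\|_{q'\to q}\lesssim(1+|\sigma|)^{-l},
\qquad l=0,1,2 .
\]
So the piece of $S$ at time frequency $2^j$ has a kernel of norm
$\lesssim2^j(1+2^j|s|)^{-2}$. It maps $L^2L^{q'}$ to $L^2L^q$ uniformly in $j$.
As $1<q'\le2\le q<\infty$, the pieces can be summed by the Littlewood--Paley and
Minkowski inequalities.

\emph{Step 2: derivatives.} Let $R=f+D^*F$ and $S_0=(\partial_s+H+\tau)^{-1}$.
The energy identity and \eqref{holder} give
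\[
\|S_0R\|_X+\sqrt\tau\|DS_0R\|_2\lesssim\|f\|_{X'}+\tau^{-1/2}\|F\|_2 .
\]
By Mehler's formula, the kernel of $e^{-sH}$ is
\[
(2\pi\sinh2s)^{-n/2}\exp\bigl(-\tfrac14|y-y'|^2\coth s-\tfrac14|y+y'|^2\tanh s\bigr).
\]
So the kernel of $Ze^{-sH}$ is dominated by a function of $y-y'$ with integral
$O(s^{-1/2})$. Hence $\tau DS_0$ and $\tau S_0D^*$ are dominated by space-time
convolutions with kernels of integral $O(1)$. They are therefore bounded on $X$
and on $X'$. For $w=SR$ the resolvent identity gives
\[
w=Sf+S_0D^*F+(\lambda+\tau)SS_0D^*F,\qquad Dw=DS_0R+(\lambda+\tau)DS_0w .
\]
The first formula bounds $\|w\|_X$, and the second then bounds $\|Dw\|_Y$.
\end{proof}

The second estimate is a Morawetz inequality at a fixed time.

\begin{lemma}\label{L:mor}
Let $B\subset\R^n$ be a ball of radius $\rho\sqrt\tau$, with $\rho\tau\ge1$ and
$2B\subset\{|y|\le\sqrt\tau\}$. For $\varphi$ in the domain of $H$,
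\begin{equation}\label{mor}
\int_B[\varphi]^2\lesssim\rho\|A\varphi\|_2\|[\varphi]\|_2
+\bigl(\rho+(\rho\tau)^{-2}\bigr)\|[\varphi]\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar y$ be the centre of $B$, and let
$m(y_l)=\arctan\bigl((y_l-\bar y_l)/(\rho\sqrt\tau)\bigr)$. Integration by parts
gives
\[
\operatorname{Re}\langle A\varphi,2m\partial_l\varphi+m'\varphi\rangle
=\int2m'|\partial_l\varphi|^2-\bigl(\tfrac12m'''+2my_l\bigr)|\varphi|^2 .
\]
Multiply by $\rho/\sqrt\tau$ and sum over $l$. This bounds
$\tau^{-1}\int_{2B}|\nabla\varphi|^2$ by the right side of \eqref{mor}. Next,
pair $A\varphi$ with $\eta^2\varphi$, where $\eta$ is a cutoff between $B$ and
$2B$. Since $\lambda-|y|^2\ge\tau$ on $2B$,
\[
\tau\int_B|\varphi|^2\lesssim\|A\varphi\|_2\|\varphi\|_2
+\int_{2B}|\nabla\varphi|^2+\frac{\|\varphi\|_2^2}{\rho^2\tau}.
\]
Divide by $\tau$ and use $1/\tau\le\rho$.
\end{proof}

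\section{One box and one affine weight}\label{s:box}

Let $K$ be a large constant. For $\zeta=(s_0,y_0)$ put
\[
Q_\zeta(T_1,T_2)=\{|s-s_0|\le T_1,\ |y-y_0|\le T_2\sqrt\tau\}.
\]
The \emph{thin part} of the box $Q=Q_\zeta(T,T)$ is
\[
Q^\flat=Q_\zeta(T/K,T/2)\cup Q_\zeta(T/2,T/K),
\]
where the second set is omitted if $|y_0|>\sqrt\tau/2$. Estimate \eqref{boxb}
below says that a solution, multiplied by the exponential of an affine function,
cannot concentrate on the thin part.

\begin{lemma}\label{L:box}
Let $k\le\kappa\le\tau/K$. Let $Q=Q_\zeta(T,T)$ meet $\Omega$, and assume that
\begin{equation}\label{good}
\tau T\ge K^2,\qquad \kappa T^2\le K^{-1},\qquad
\tau T\osc_{Q\cap\Omega}a\lesssim K^{-1/2},\qquad
\|V\|_{\VV(Q\cap\Omega)}\le K^{-1}.
\end{equation}
Let $\ell(s,y)$ be real and affine, with $3\tau\le\partial_s\ell\le6\tau$ and
$|\nabla\ell|\le2\kappa/\sqrt\tau$. Let $v$ be admissible and supported in
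$\Omega$, with $\LL_0v=f+D^*F$. Put
\[
N=\|e^\ell f\|_{X'(Q)}+\|e^\ell F\|_{Y'(Q)},\qquad
M=T^{-1/2}\|e^\ell[v]\|_{L^2(Q)} .
\]
Then
\begin{align}
\|e^\ell v\|_{X(Q^\flat)}+\|e^\ell[v]\|_{Y(Q^\flat)}&\lesssim N+M,\label{boxa}\\
T^{-1/2}\|e^\ell[v]\|_{L^2(Q^\flat)}&\lesssim N+K^{-1/2}M.\label{boxb}
\end{align}
\end{lemma}

\begin{proof}
Put $w=e^\ell v$ and $\xi=\nabla\ell$. Then $[w]\approx e^\ell[v]$. Also
$T\le K^{-1/2}$, and $|y|\le5\sqrt\tau$ on $Q$.

\emph{Freezing the coefficients.} Let $a_0$ be a value of $a$ on $Q\cap\Omega$.
Since $|a_0|\le\e\le\kappa/\tau$,
\[
Z^*(\Id+a_0)Z=-\dv(g_0\nabla)+(b_0y)\cdot\nabla+y\cdot c_0y+c_1,
\]
where $g_0$ is symmetric and $g_0-\Id$, $b_0$, $c_0-\Id$, $c_1$ are real and
$O(\kappa/\tau)$. Hence
\begin{gather*}
e^\ell\bigl(\partial_s+Z^*(\Id+a_0)Z\bigr)v
=\partial_sw-\dv(g_0\nabla w)+(2g_0\xi+b_0y)\cdot\nabla w+Uw,\\
U=y\cdot c_0y-\partial_s\ell-\xi\cdot g_0\xi-\xi\cdot b_0y+c_1 .
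\end{gather*}
Put
\[
\beta=2g_0\xi+b_0y_0=O(\kappa/\sqrt\tau),\qquad
y'=g_0^{-1/2}\bigl(y-(s-s_0)\beta\bigr).
\]
On $Q$ the function $|y'|^2-U$ equals $\partial_s\ell+O(\kappa)$. Its
$s$-derivative is $O(\kappa)$ and its $y$-gradient is $O(\kappa/\sqrt\tau)$. So
it equals $\lambda'+O(\kappa T+1)$ for some
$\lambda'\in[2\tau,7\tau]\cap(\Z+\frac12)$. Let
\[
P_0=\partial_s+\beta\cdot\nabla-\dv(g_0\nabla)+|y'|^2-\lambda' .
\]
Since $b_0(y-y_0)\cdot\nabla w=O(\kappa T)[w]$, we have on $Q$
\begin{equation}\label{frozen}
P_0w=e^\ell f+e^\ell D^*\bigl(F-\tau(a-a_0)Dv\bigr)-Vw+O(\kappa T+1)[w].
\end{equation}
In the coordinates $(s,y')$, the operator $P_0$ is exactly $\partial_s+A$ with
$A=H-\lambda'$. For functions and data supported in $Q$, this change of
coordinates alters $[\,\cdot\,]$ and all our norms by bounded factors only. We
apply Section \ref{s:flat} in these coordinates.

\emph{Proof of \eqref{boxa}.} Let $\chi$ be a smooth cutoff, scaled to $Q$ and
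supported in $Q$, that equals $1$ on $Q_\zeta(T/2,T/2)$. Write
\[
P_0(\chi w)=R+f_1,\qquad R=\chi P_0w .
\]
Since $\tau T\ge1$, we have $|f_1|\lesssim T^{-1}1_Q[w]$. By \eqref{short},
\[
\|f_1\|_2\lesssim T^{-1/2}M,\qquad \|f_1\|_-\lesssim M .
\]
For any $G$ we have $\chi e^\ell D^*G=D^*(\chi e^\ell G)+O(1_Qe^\ell|G|)$. So
\eqref{frozen}, \eqref{short} and \eqref{good} give
\begin{align*}
\|R\|_-&\lesssim N+K^{-1}\|\chi w\|_X+T\bigl(\tau\osc_{Q\cap\Omega}a+\kappa T+1\bigr)M\\
&\lesssim N+K^{-1}\|\chi w\|_X+K^{-1/2}M .
\end{align*}
For large $K$, Lemma \ref{L:flat} yields $\|\chi w\|_+\lesssim N+M$. This proves
\eqref{boxa}, and it shows that $\|R\|_-\lesssim N+K^{-1/2}M$.

\emph{Proof of \eqref{boxb}.} We have $\chi w=SR+w_1$ with $w_1=Sf_1$. Let
$I=[s_0-T,s_0+T]$. By \eqref{short} and Lemma \ref{L:flat},
$T^{-1/2}\|1_I[SR]\|_2\lesssim\|R\|_-$. So it suffices to show that
\begin{equation}\label{w1}
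\int_{Q^\flat}[w_1]^2\lesssim TM^2/K .
\end{equation}
Lemma \ref{L:flat} and \eqref{short} give
\[
\|[w_1]\|_Y\lesssim M,\qquad \|1_I[w_1]\|_2\lesssim T^{1/2}M,\qquad
\|Aw_1\|_2\lesssim T^{-1/2}M .
\]
On $Q_\zeta(T/K,T/2)$, the bound \eqref{w1} follows from the first of these and
\eqref{short}. Suppose $|y_0|\le\sqrt\tau/2$. In the coordinates $(s,y')$, the
set $Q_\zeta(T/2,T/K)$ lies in $I\times B$, where $B$ is a ball as in Lemma
\ref{L:mor} with $\rho\approx T/K$. Here we used $|\beta|\lesssim\sqrt\tau/K$.
Integrating \eqref{mor} over $I$ gives
\[
\int_{I\times B}[w_1]^2\lesssim\frac TKM^2+\Bigl(\frac TK+\frac1{K^2}\Bigr)TM^2
\lesssim\frac TKM^2 .\qedhere
\]
\end{proof}

\section{Averaging over tangent planes}\label{s:avg}

Put $\kappa=2K^3k$. In this section we assume that
\begin{equation}\label{small}
\delta_0\le1/K,\qquad (L+2)K^3\kappa\le\tau,\qquad 4\tau\le\lambda\le5\tau .
\end{equation}

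\subsection*{The boxes}
Let $r_j=e^j/\sqrt\tau$. For $r\ge0$ define
\[
\gamma(r)=\frac{K}{(r+1/k)^2}+\sum_j\frac{K\tau\e_jr_j}{(r+r_j+1/k)^2},\qquad
T(r)=\bigl(K\kappa+\gamma(r)\bigr)^{-1/2}.
\]
The function $\gamma$ decreases and $(r+1/k)^2\gamma$ does not decrease. Also
$\gamma\le2Kk^2$ and $\int_0^\infty\gamma\le2Kk$. It follows that
\begin{equation}\label{Tbounds}
\frac{1}{2K^2k}\le T\le K^{-1/2}(r+1/k),\qquad
|T'|=\tfrac12T^3|\gamma'|\le\frac{T}{r+1/k}\le K^{-1/2}.
\end{equation}
For $\zeta=(s_0,y_0)$ put $T_\zeta=T(|y_0|/\sqrt\tau)$ and
$Q_\zeta=Q_\zeta(T_\zeta,T_\zeta)$.

We claim that every $Q_\zeta$ that meets $\Omega$ satisfies \eqref{good}. The
first two conditions follow from \eqref{small}, \eqref{Tbounds} and the
definition of $T$. For the other two, write $r=|y_0|/\sqrt\tau$ and $T=T_\zeta$.

If $r\le1/k$, then $T\le2K^{-1/2}/k$. Hence
$\tau T\osc a\le2\tau\e T\le4K^{-1/2}$. Also $|y|\le2\sqrt\tau/k$ on $Q_\zeta$,
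so (S2) applies.

If $r>1/k$, then $T\le r/2$. Choose $j$ with $e^j\le1+|y_0|<e^{j+1}$. Then
$Q_\zeta\cap\Omega\subset\Gamma_j$, so (S2) applies. Also
$1/k<r\lesssim r_j\lesssim1$, and therefore $T^{-2}\gtrsim K\tau\e_j/r_j$. The
H\"older exponent $1/3$ is exactly what is needed for the inequality
\[
e^{-2j/3}T^{1/3}=(T/r_j)^{2/3}(\tau T)^{-1/3}\le T/r_j+(\tau T)^{-1}.
\]
With (S1), it gives $\tau T\osc a\lesssim\tau\e_jT^2/r_j+\e_j\lesssim1/K$. This
proves the claim.

\subsection*{The weight}
Let $\phi(y)=\Phi(|y|/\sqrt\tau)$, where $\Phi''=K^2\gamma$ and
$\Phi(0)=\Phi'(0)=0$. Since $\gamma$ decreases, $\Phi'(r)/r\ge\Phi''(r)$. Thus
\begin{equation}\label{phi}
|\nabla\phi|\le\kappa/\sqrt\tau,\qquad
\nabla^2\phi(y)\ge\tau^{-1}K^2\gamma(|y|/\sqrt\tau)\,\Id .
\end{equation}
For $(\sigma,b)$ in the set
$\mathcal B=\{|\sigma|\le\kappa,\ |b|\le\kappa/\sqrt\tau\}\subset\R^{1+n}$ let
\[
\psi(s,y)=\lambda s+\tfrac12K^3\kappa s^2+\phi(y)+\sigma s+b\cdot y .
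\]
Let $\ell_\zeta$ be the affine function tangent to $\psi$ at $\zeta$. Let
$d\nu=d\zeta/|Q_\zeta|$, restricted to those $\zeta$ for which $Q_\zeta$ meets
$\Omega$. By \eqref{small} and \eqref{phi}, Lemma \ref{L:box} applies to
$Q_\zeta$ and $\ell_\zeta$ for all these $\zeta$. Define
\[
\omega^2=\int1_{Q_\zeta}e^{2\ell_\zeta}\,d\nu(\zeta),\qquad
\omega_\flat^2=\int1_{Q^\flat_\zeta}e^{2\ell_\zeta}\,d\nu(\zeta).
\]
By \eqref{Tbounds},
\begin{equation}\label{comparable}
T_z/2\le T_\zeta\le2T_z\qquad\text{if }z\in Q_\zeta\text{ or }\zeta\in Q_z .
\end{equation}
So $\int1_{Q_\zeta}d\nu$ is $\lesssim1$ everywhere and $\approx1$ on $\Omega$.
On $Q_\zeta$ we have $|\ell_\zeta-\lambda s|\le C_{K,L}k$. Therefore
\begin{equation}\label{size}
\omega\lesssim e^{\lambda s+C_{K,L}k}\ \text{ everywhere},\qquad
\omega\gtrsim e^{\lambda s-C_{K,L}k}\ \text{ on }\Omega .
\end{equation}

\begin{lemma}\label{L:weight}
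On $\Omega$ we have $\omega\approx\omega_\flat$, with constants independent of $K$.
\end{lemma}

\begin{proof}
Clearly $\omega_\flat\le\omega$. Fix $z=(s,y)\in\Omega$, and put
$r=|y|/\sqrt\tau$ and $T=T_z$. Then
\[
\psi(z)-\ell_\zeta(z)=\tfrac12K^3\kappa(s-s_0)^2+\Theta(y_0),\qquad
\Theta(y_0)=\phi(y)-\phi(y_0)-\nabla\phi(y_0)\cdot(y-y_0).
\]
Let
\[
I_1(\rho)=\int_{|s_0-s|\le\rho}e^{-K^3\kappa(s-s_0)^2}ds_0,\qquad
I_2(\rho)=\int_{|y_0-y|\le\rho\sqrt\tau}e^{-2\Theta(y_0)}dy_0,
\]
and put $\Lambda=e^{2\psi(z)}/|Q_z|$. By \eqref{comparable},
\begin{align}
\omega(z)^2&\lesssim\Lambda\, I_1(2T)\,I_2(2T),\notag\\
\omega_\flat(z)^2&\gtrsim\Lambda\, I_1(\tfrac{T}{2K})\,I_2(\tfrac T4),\label{low1}\\
\omega_\flat(z)^2&\gtrsim\Lambda\, I_1(\tfrac T4)\,I_2(\tfrac{T}{2K})
\qquad\text{if }r\le\tfrac14.\label{low2}
\end{align}
Along a ray $y_0=y+\varrho\sqrt\tau\,\mathbf e$, with $|\mathbf e|=1$, we have
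$d\Theta/d\varrho=\tau\varrho\,\nabla^2\phi(y_0)(\mathbf e,\mathbf e)$. Suppose
that $\tau\nabla^2\phi\ge m\,\Id$ for $\varrho\le2T$. Then
$e^{m\varrho^2-2\Theta}$ does not increase along any such ray. Polar coordinates
give
\begin{equation}\label{ray}
\frac{I_2(2T)}{I_2(\rho)}\le
\frac{\int_0^{2T}e^{-m\varrho^2}\varrho^{n-1}d\varrho}
{\int_0^{\rho}e^{-m\varrho^2}\varrho^{n-1}d\varrho},\qquad 0<\rho\le2T .
\end{equation}
We may always take $m=0$, so $I_2(2T)\le8^nI_2(T/4)$. Likewise
$I_1(2T)\le8I_1(T/4)$.

If $\gamma(r)\le K\kappa$, then $K^3\kappa\ge K^2/(2T^2)$. Hence
$I_1(2T)\lesssim I_1(\frac T{2K})$, and we conclude by \eqref{low1}.

If $\gamma(r)>K\kappa$, then $r\le\gamma(r)^{-1}\int_0^\infty\gamma\le K^{-3}$.
Since $2T\le r+1/k$, we also have $\gamma(r+2T)\ge\gamma(r)/4\ge1/(8T^2)$. By
\eqref{phi} we may take $m=K^2/(8T^2)$ in \eqref{ray}. Hence
$I_2(2T)\lesssim I_2(\frac T{2K})$, and we conclude by \eqref{low2}.
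\end{proof}

\begin{lemma}\label{L:carl}
Let $K$ be large enough, depending only on $n,p$, and assume \eqref{small}. Let
$v$ be admissible and supported in $\Omega$, with $\LL_0v=f+D^*F$. Then for every
$(\sigma,b)\in\mathcal B$,
\[
\|\omega v\|_X+\|\omega[v]\|_Y\lesssim\|\omega f\|_{X'}+\|\omega F\|_{Y'} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the right side. Let $N_\zeta,M_\zeta$ be the quantities of
Lemma \ref{L:box} for $Q_\zeta$ and $\ell_\zeta$. By \eqref{mink} with
$m_\zeta=1_{Q_\zeta}e^{\ell_\zeta}/\omega$, we have
$\int N_\zeta^2\,d\nu\lesssim\mathcal N^2$. Now use Fubini's theorem,
\eqref{comparable}, Lemma \ref{L:weight}, and the square of \eqref{boxb}
integrated in $\zeta$:
\[
\int M_\zeta^2\,d\nu\approx\int\frac{\omega^2[v]^2}{T_z}\,dz
\lesssim\int\frac{\omega_\flat^2[v]^2}{T_z}\,dz
\lesssim\mathcal N^2+\frac1K\int M_\zeta^2\,d\nu .
\]
For large $K$ this gives $\int M_\zeta^2\,d\nu\lesssim\mathcal N^2$. Finally,
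square \eqref{boxa} and integrate in $\zeta$. By \eqref{mink} with
$m_\zeta=1_{Q_\zeta^\flat}e^{\ell_\zeta}/\omega_\flat$, we get
$\|\omega_\flat v\|_X+\|\omega_\flat[v]\|_Y\lesssim\mathcal N$. Lemma
\ref{L:weight} completes the proof.
\end{proof}

\section{Proof of the slab estimate}\label{s:slab}

We use the following part of \cite[Lemma 1]{Wo}; it is restated in
\cite[Lemma 2.1]{CET}.

\begin{wolff}
Let $\mu$ be a nonzero, finite, positive measure with compact support in $\R^d$,
and let $\mathcal B\subset\R^d$ be a convex body. There are $\xi_j\in\mathcal B$
and pairwise disjoint convex sets $E_j$ such that $E_j$ carries at least half of
the mass of $e^{\xi_j\cdot z}d\mu(z)$, and $\sum_j|E_j|^{-1}\ge c_d|\mathcal B|$.
\end{wolff}

\begin{proof}[Proof of Proposition \ref{P:slab}]
Put $w=e^{\lambda s}v$ and $R=e^{\lambda s}\LL v$. In Steps 1 and 2 we assume
that $v$ is supported in $\Omega$. The gradient terms of $\LL v$ are
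$\sqrt\tau\,W_1\cdot Dv+D^*(\sqrt\tau\,W_2v)$. For any weight $\omega\ge0$,
\eqref{holder} and (S4) give
\begin{equation}\label{Wterms}
\sqrt\tau\|\omega W_1\cdot Dv\|_{X'}+\sqrt\tau\|\omega W_2v\|_{Y'}
\lesssim\sqrt\tau\|\omega W[v]\|_{p_0'}+\delta_0\|\omega v\|_X .
\end{equation}

\emph{Step 1: $\tau\e\le c_*$, where $c_*=c_*(n,p)<1$ is small.} Here $k=1$. On
$\Omega$ we have $\|V\|_\VV\le\delta_0$, $|a|\le\e$ and $\|W\|_{n+2}\le\sqrt\e$.
Lemma \ref{L:flat}, \eqref{short}, \eqref{holder} and \eqref{Wterms} give
\[
\|w\|_+\lesssim\|R\|_-+(\tau\e+\sqrt{\tau\e})\|[w]\|_2+\delta_0\|w\|_X .
\]
Since $\|[w]\|_2\lesssim\|w\|_+$, the last two terms can be absorbed. This
proves \eqref{slab}.

\emph{Step 2: $\tau\e>c_*$.} We use Section \ref{s:avg}, with $K=K(n,p)$ fixed
below. Condition \eqref{small} then holds if $\delta_0$ and $c_L$ are small. The
weight has the form $\omega=e^{\sigma s+b\cdot y}\omega_0$, with $\omega_0$
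independent of $(\sigma,b)$. We claim that for some $(\sigma,b)\in\mathcal B$,
\begin{equation}\label{tilt}
\sqrt\tau\|\omega W[v]\|_{p_0'}\lesssim K^{-1}\|\omega[v]\|_Y .
\end{equation}
We may assume that $\mu=(\omega_0W[v])^{p_0'}\,ds\,dy$ is not zero. Apply
Wolff's lemma to $\mu$ and $p_0'\mathcal B$, and intersect the sets $E_j$ with
$\Omega$. They are disjoint, and $|\mathcal B|\approx\kappa^{n+1}\tau^{-n/2}$.
So by (S3) one of them, $E$, satisfies
\[
|E|\int_EW^{n+2}\lesssim|\mathcal B|^{-1}\int_\Omega W^{n+2}
\lesssim\tau^{n/2}(\e/\kappa)^{n+1}.
\]
By H\"older's inequality,
\[
\sqrt\tau\|W\|_{L^{(n+2)/2}(E)}\lesssim(\tau\e/\kappa)^{\frac{n+1}{n+2}}\le K^{-1}.
\]
Choose the $(\sigma,b)$ that corresponds to $E$. If $\|\varphi\|_{p_0}\le1$, then
\[
\sqrt\tau\int_E\omega W[v]|\varphi|\le\|\omega[v]\|_Y\,\|\sqrt\tau\,1_EW\varphi\|_{Y'}
\lesssim\|\omega[v]\|_Y\bigl(\sqrt\tau\|W\|_{L^{(n+2)/2}(E)}+\delta_0\bigr).
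\]
Since $E$ carries half of the integral of $(\omega W[v])^{p_0'}$, this proves
\eqref{tilt}.

Now let $\LL v=f+D^*F$, and apply Lemma \ref{L:carl} with the gradient terms
moved to the right side. For large $K$ they are absorbed, by \eqref{Wterms} and
\eqref{tilt}. Thus $\|\omega v\|_X\lesssim\|\omega f\|_{X'}+\|\omega F\|_{Y'}$.
By \eqref{size} and $k\le\tau\e/c_*$, this proves \eqref{slab}.

\emph{Step 3: removing the support condition.} This is an Agmon estimate. Write
$R=f+D^*F$. Let $0\le\theta(y)\le1$ be Lipschitz and supported in
$\{|y|^2\ge6\tau\}$, where $\lambda|w|^2\le\frac56|Zw|^2$. Suppose first that
$J\times\operatorname{supp}\theta$ lies in one $\Gamma_j$. Test the equation
$(\LL-\lambda)w=R$ with $\theta^2\bar w$. By \eqref{holder}, (S2) and (S4), the
terms containing $a,V,W$ can be absorbed, and we get
\[
\|\theta w\|_X+\|\theta Zw\|_2\lesssim
\|\theta f\|_{X'}+\|\theta F\|_{Y'}+\|w\nabla\theta\|_2 .
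\]
For general $\theta$, apply this to $\theta\beta_j$, where the $\beta_j(y)\ge0$
are subordinate to the $\Gamma_j$, with $\sum\beta_j^2=1$ and
$\sum|\nabla\beta_j|^2\lesssim1$. Summing by \eqref{mink} gives
\[
\|\theta w\|_X+\|\theta Zw\|_2\lesssim\|R\|_-+\|w\nabla\theta\|_2+\|\theta w\|_2 .
\]
Take $\theta=\bigl(e^{c\min(|y|^2-8\tau,\,0)}-e^{-2c\tau}\bigr)_+$ with
$c=c(n,p)$ small. Then $|\nabla\theta|\le6c\sqrt\tau(\theta+e^{-2c\tau})$. Since
$\sqrt\tau\|\theta w\|_2\le\|\theta Zw\|_2$ and $\tau\ge1/c_L$ is large, we obtain
\begin{equation}\label{agmon}
\|\theta w\|_X+\|\theta Zw\|_2\lesssim\|R\|_-+e^{-c\tau}\|w\|_X .
\end{equation}

Let $\eta(y)$ be a cutoff that equals $1$ for $|y|^2\le8\tau$ and $0$ for
$|y|^2\ge9\tau$, with $|\nabla\eta|\lesssim\tau^{-1/2}$. Then
$\LL(\eta w)-\eta\LL w=f_1+D^*F_1$, where $|f_1|+|F_1|\lesssim[w]+W|w|$. The
functions $f_1$, $F_1$ and $1-\eta$ are supported where $\theta\ge\frac12$.
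Apply Steps 1 and 2 to $\eta v$, and use \eqref{agmon}:
\[
\|w\|_X\lesssim\|\eta w\|_X+\|\theta w\|_X
\lesssim e^{C_L\tau\e}\bigl(\|R\|_-+e^{-c\tau}\|w\|_X\bigr).
\]
Since $\max(\e,1/\tau)\le c_L$, the last term is absorbed if $c_L$ is small. No
implicit constant in this proof depends on $L$.
\end{proof}

\section{Gluing the slabs}\label{s:glue}

Assume \eqref{G}, \eqref{V} and \eqref{W}. For large $\tau$ put
$t_1=e^{-4s_1}=1/(150\tau)$. We shall cut off $u$ to $|x|\le2/5$. So we may
redefine $a,V,W_1,W_2$ to be zero where $|x|>0.49$, and we do so.

\begin{proposition}\label{P:global}
Let $\delta$ be small and $\tau$ large, depending only on $n,p$. There is a
convex function $h(s)$ with $h(s_1)=0$ and $4\tau\le h'\le5\tau$ such that
\[
\|e^hv\|_{L^\infty L^2}\lesssim e^{\tau/10}\|e^h\LL v\|_-
\]
for every admissible $v$ supported in $\{s\ge s_1\}$.
\end{proposition}

\begin{proof}
Fix $L$ and a Lipschitz function $\chi:\R\to[0,1]$ that is supported in
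$[-L,L]$, equals $1$ on $[-1,2]$, and satisfies $\|\chi'\|_2\le1/(2eC_0)$. This
is possible because $C_0$ does not depend on $L$. For integers $i\ge s_1-1$ let
\[
J_i=[i-L,i+L]\cap[s_1,\infty),\qquad \Omega_i=J_i\times\{|y|\le3\sqrt\tau\}.
\]
We shall apply Proposition \ref{P:slab} on $J_i$, after a translation in $s$.

\emph{The hypotheses.} In the variables $(t,x)$, the sets $\Omega_i$ fill the
paraboloid
\[
\Pi=\{|x|^2\le36\tau t,\ 0<t\le t_1\}\subset\Pi_{150\tau}\cap\{|x|\le0.49\}.
\]
Let $e^{-4m-4}\le t_1<e^{-4m}$. On $\Pi$ we have
$1+2|x|t^{-1/2}\le1+0.98e^{2m+2}<e^{2m+2}$. So $\Pi$ meets only cells $A_{ij}$
with $i\ge m$ and $j\le2m+1$, and their $\alpha_{ij}$ have sum at most $\delta$.
In the same way, every point with $t\le t_1$ and $|x|\le0.49$ lies in a cell
with $j\le2i+1$.

Condition (S1) holds on $\Omega_i$ with $\e_j=C\sum\alpha_{i'j'}$, where the sum
runs over the cells that meet $\Omega_i$ and have $|j'-j|\le C$. To see this,
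take two points of $\Omega_i\cap\Gamma_j$. If $|s-s'|+e^{-j}|y-y'|\ge1/100$, the
bound for $|a|$ suffices. Otherwise, start from the point with smaller $t$, and
reach the other by a segment with $x$ constant followed by a segment with $t$
constant. This path stays in $\Pi$ and consists of $O(1)$ pieces, each in one of
those cells. Along it $|\Delta t|\lesssim t|s-s'|$ and
$|\Delta x|\lesssim\sqrt t\,(|y-y'|+e^j|s-s'|)$, which gives (S1).

On $J_i$ we take $\e$ to be
\[
\e^{(i)}=i^{-2}+\sum_j\e_j+\|W\|_{L^{n+2}(\Omega_i)}^{\frac{n+2}{n+1}} .
\]
Then (S3) holds. By \eqref{G} and \eqref{W},
\begin{equation}\label{budget}
\sum_i\e^{(i)}\lesssim L\delta+1/s_1 .
\end{equation}
Since $k\ge\max(1,\tau/i^2)\ge\sqrt\tau/i$, the ball in (S2) has radius at most
$3i$. So, within $|x|\le0.49$, each set in (S2) is covered by $O(L)$ of the sets
in \eqref{V}. Also, each $A_i\cap\{|x|\le\frac12\}$ is covered by three sets
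$\Pi_\mu$. Hence (S2), (S4) and $k\le c_L\tau$ all hold for small $\delta$ and
large $\tau$.

\emph{The weight.} Let $n_i=\lfloor C_L\tau\e^{(i)}\rfloor$ for $i\ge s_1-1$,
and $n_i=0$ for the other integers. By \eqref{budget} we may assume that
$\sum n_i\le\tau/10$. Let $h$ be continuous, with $h(s_1)=0$ and with slope
$\lambda_i$ on $[i,i+1]$. Here $\lambda_i\in[4\tau,4\tau+1)\cap(\Z+\frac12)$ for
$i\le0$, and
\[
\lambda_{i+1}-\lambda_i=n_i+n_{i+1}.
\]
Then all $\lambda_i$ lie in $[4\tau,5\tau]\cap(\Z+\frac12)$. Let $h_i$ be the
affine function that agrees with $h$ on $[i,i+1]$. We have $h_i\le h$
everywhere, and $h_i\le h-n_i$ outside $[i-1,i+2]$.

\emph{The maximum argument.} Let $\mathcal M=\|e^hv\|_{L^\infty L^2}$. Since $v$
has compact support in $s$, this equals the same norm taken over one interval
$[i,i+1]$ with $i\ge s_1-1$. Apply \eqref{slab} to $\chi(s-i)v$ with
$\lambda=\lambda_i$:
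\begin{align*}
\mathcal M\le\|e^{h_i}\chi(s-i)v\|_X
&\le C_0e^{n_i+1}\bigl(\|e^h\LL v\|_-+e^{-n_i}\|\chi'\|_2\,\mathcal M\bigr)\\
&\le C_0e^{1+\tau/10}\|e^h\LL v\|_-+\tfrac12\mathcal M .\qedhere
\end{align*}
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\tau$ be large, with $t_1<t_0$. Let $\eta(x)$ be a smooth cutoff that
equals $1$ on $B_{1/3}$ and is supported in $B_{2/5}$. Let $v_1$ be the
transform \eqref{change} of $\eta u$, multiplied by $\min(1,\tau(s-s_1)_+)$. We
claim that, uniformly in $s_2>s_1+2$,
\begin{equation}\label{errors}
\|1_{s<s_2}\,e^h\LL v_1\|_-\lesssim\tau^{3/2}\|u\|_{L^2(dt\,dx)} .
\end{equation}

The derivative of the time cutoff is supported where $h\le5$ and
$t\approx1/\tau$. It contributes $O(\tau^{3/2}\|u\|_{L^2})$.

The error caused by $\eta$ in \eqref{eq} is supported in $1/3\le|x|\le2/5$,
where $g$ is Lipschitz in $x$. It can be written as
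\[
2\dv(u\,g\nabla\eta)+O\bigl((t^{-1}+W)|u|\bigr).
\]
On its support $|x|^2/(8t)\ge1/(72t)$, whereas
$h\le\frac54\tau\log(t_1/t)\le1/(120t)$. The remaining factor $e^{-1/(180t)}$
absorbs all powers of $1/t$ and of $\tau\le1/t$. Using \eqref{short} and the
last inequality of \eqref{holder} on unit intervals in $s$, we see that this
error contributes $O(\|u\|_{L^2})$. This proves \eqref{errors}.

At $t=t_1/e$ we have $s=s_1+\frac14$, so $h\ge\tau$. For $|x|\le1/8$ we have
$|x|^2/(8t)\le150e\tau/512<0.8\tau$ at that time. Hence Proposition
\ref{P:global} gives
\begin{equation}\label{final}
\|u(t_1/e)\|_{L^2(B_{1/8})}\lesssim e^{-\tau/10}\|e^h\LL v\|_-
\end{equation}
for every admissible $v$ that equals $v_1$ for $s\le s_1+1$.

Take $v=\min(1,(s_2-s)_+)\,v_1$. Besides \eqref{errors}, the only error is at
most $\|e^hv_1\|_{L^2(s_2-1<s<s_2)}$. We have $e^h\le t^{-5\tau/4}$, so this
tends to $0$ as $s_2\to\infty$: use the vanishing of infinite order where
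$|x|\le t^{1/4}$, and the Gaussian factor elsewhere. Therefore
\[
\|u(t_1/e)\|_{L^2(B_{1/8})}\lesssim\tau^{3/2}e^{-\tau/10}\|u\|_{L^2}.
\]
Given a small $t$, choose $\tau=1/(150et)$. This proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
After a linear change of $x$ we may assume that $g(0,0)=\Id$. Replace $u$ by
$u(e^{-4m}t,e^{-2m}x)$ with $m$ large. Then the Lipschitz and H\"older seminorms
of $g$, and the sum involving $W$, are at most any given $\delta'>0$.

For small $t_2=e^{-4s_2}$, translate the solution and the equation by $t_2$ in
time, so that the solution is defined for $t\ge t_2$. For $0\le t<t_2$, use the
metric $g(0,x)$ and zero potentials. For $j\le2i+1$ the new metric has
$\alpha_{ij}\lesssim\delta'e^{\frac23(j-2i)}$. Each translated slab $A_i$ meets
at most two of the slabs $A_{i'}$. So \eqref{G}, \eqref{V} and \eqref{W} hold
uniformly in $t_2$.

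Fix a large $\tau$, and define $v_1$ as above for $s\le s_2$. The proof of
\eqref{errors} uses only these values of $s$, so it still applies. Put $v=v_1$
for $s\le s_2$, and
\[
v(s)=(s_2+1-s)_+\,e^{-(s-s_2)H}v_1(s_2)\qquad\text{for }s>s_2 .
\]
Then $v$ is admissible and continuous at $s_2$. On $\{s>s_2\}$ the potentials
vanish, and $(\partial_s+H)v$ and $Zv$ have $L^2$ norms $\lesssim\|v_1(s_2)\|_2$.
Hence, in terms of the untranslated solution,
\[
\|1_{s>s_2}\,e^h\LL v\|_-\le
C_\tau\,t_2^{-5\tau/4}\,\|e^{-|x|^2/8t_2}\eta\,u(0)\|_{L^2(dx)} .
\]
This tends to $0$ as $t_2\to0$, because $u(0)$ vanishes of infinite order. The
left side of \eqref{final} is now $\|u(t_1/e-t_2)\|_{L^2(B_{1/8})}$. The
function $t\mapsto u(t)$ is continuous in $L^2_{\rm loc}$ up to $t=0$. Letting
$t_2\to0$ gives \eqref{decay}. Letting $t\to0$ in \eqref{decay} then gives
$u(0)=0$ on $B_{1/8}$.
\end{proof}

\end{document}
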